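\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,enumerate,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CP}{\mathbb{CP}}

\begin{document}

\title[Quasi-Einstein metrics from affine functions]{Quasi-Einstein metrics on hypersurface families from affine functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hall's existence theorems for steady, expanding and shrinking quasi-Einstein metrics on families of circle bundles over products of Fano K\"ahler-Einstein manifolds. In a suitable coordinate all the unknown functions but one are affine, and the last is an integral. The compact case comes down to a change of sign of a continuous function on $[0,1]$. The argument shows that Hall's integral hypothesis, and one of his two sets of inequalities, can be omitted.
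\end{abstract}

\maketitle

\section{Introduction}
\subsection{Motivation and definitions}

The subject of this article is the following equation, whose solutions for integer $m$ are the bases of Einstein warped products \cite{KK}.

\begin{definition}
Fix a real number $m>1$. A complete Riemannian metric $g$ is \emph{quasi-Einstein} if there are a smooth function $u$ and a constant $\epsilon$ with
\begin{equation}\label{qe}
\Ric(g)+\Hess(u)-\frac1m\,du\otimes du+\frac{\epsilon}{2}\,g=0 .
\end{equation}
It is \emph{non-trivial} if $u$ is not constant. It is \emph{shrinking}, \emph{steady} or \emph{expanding} according as $\epsilon$ is negative, zero or positive.
\end{definition}

The examples we consider descend from the Einstein metrics of Page \cite{Pa} and B\'erard-Bergery \cite{BB}, which Wang and Wang \cite{WW} extended to bundles over products of K\"ahler-Einstein manifolds. Dancer and Wang \cite{DW} built K\"ahler-Ricci solitons on such spaces. L\"u, Page and Pope \cite{LPP} found quasi-Einstein metrics when the base has one factor, and Hall \cite{Hall} treated any number of factors, with blow-downs.

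Two later papers return to Hall's construction. Batat, Hall, Jizany and Murphy \cite{BHJM} gave a simpler existence proof on $\CP^2\sharp\overline{\CP}^2$ by toric methods. They also noted that Hall's integral hypothesis, recalled below, is automatic for the L\"u-Page-Pope examples. Huang, Murphy and Phan \cite{HMP} considered bundles with at most one end blown down. Their statement has no integral hypothesis, and for the existence step they refer to Hall's argument. Our aim is a short and complete proof of the general case.

Let $(V_i,h_i)$, $1\le i\le r$, be Fano K\"ahler-Einstein manifolds of complex dimension $n_i$. Write $c_1(V_i)=p_ia_i$ with $p_i>0$ and $a_i$ indivisible, and scale $h_i$ so that $\Ric(h_i)=p_ih_i$. For integers $q_i$, let $P_q$ be the principal circle bundle over $V_1\times\dots\times V_r$ with Euler class $\sum q_ia_i$; pull-backs are suppressed throughout. We call $V_i$ a \emph{Hopf factor} if it is $\CP^{n_i}$ with the Fubini-Study metric, so that $p_i=n_i+1$, and $|q_i|=1$. A point counts as a Hopf factor, with $p_i=|q_i|=1$. Every factor that is not assumed to be a Hopf factor has positive dimension.

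If $V_1$ is a Hopf factor, then $P_q$ is the unit sphere bundle of a $\mathbb C^{n_1+1}$-bundle $E_q$ over $V_2\times\dots\times V_r$. The first result is \cite[Theorem 1.2]{Hall}.

\begin{theorem}\label{noncom}
Let $r\ge2$, let $V_1$ be a Hopf factor and let $m>1$.
\begin{enumerate}
\item If $(n_1+1)|q_i|<p_i$ for $2\le i\le r$, then $E_q$ carries a non-trivial, complete, steady quasi-Einstein metric.
\item For any $q_2,\dots,q_r$, the space $E_q$ carries a one-parameter family of non-trivial, complete, expanding quasi-Einstein metrics.
\end{enumerate}
\end{theorem}

If $V_r$ is also a Hopf factor, form the closed manifold $M_q$ from $[0,1]\times P_q$ by collapsing the spheres of $P_q\to V_2\times\dots\times V_r$ at $0$ and those of $P_q\to V_1\times\dots\times V_{r-1}$ at $1$. This is $P_q\times_{S^1}\CP^1$ with both ends blown down.

\begin{theorem}\label{com}
Let $r\ge3$, let $V_1$ and $V_r$ be Hopf factors, and suppose that
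\[
0<|q_i|\min(n_1+1,\,n_r+1)<p_i\qquad\text{for }1<i<r.
\]
Then $M_q$ carries a non-trivial shrinking quasi-Einstein metric for every $m>1$.
\end{theorem}

This contains \cite[Theorem 1.3]{Hall}. That theorem has the maximum in place of the minimum, and assumes in addition that
\begin{equation}\label{inv}
\int_{-(n_1+1)}^{n_r+1}\ \prod_{i=1}^r\Big(\chi_ix+\frac{p_i}{|q_i|}\Big)^{n_i}x\,dx<0
\end{equation}
for some signs $\chi_i$ with $\chi_1=1$ and $\chi_r=-1$.

The ansatz, and the plan of closing up the metric by the intermediate value theorem, are those of \cite{WW,Hall}. The simplification has two sources. First, we use a coordinate that is affine in $e^{-2u/m}$. The coefficients of the $h_i$ then become affine, as they are in the K\"ahler construction of Koiso and Sakane \cite{KS}, and \eqref{qe} can be verified in a few lines without the first integral of Kim and Kim. Second, in the compact case we fix the interval and take the ratio of the extreme values of $e^{-u/m}$ as the parameter. This replaces Hall's moving interval and his two asymptotic computations by the values of one continuous function at $0$ and $1$. One sign is evident, and the other follows from an integration by parts of the kind familiar from calculations of Futaki invariants. The only results we quote are the standard curvature formulae for hypersurface families and Riemannian submersions.

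\section{Proof of main theorems}
\subsection{Derivation of equations}

Let $\eta_i$ be the K\"ahler form of $h_i$. Regard $P_q$ as the tensor product of circle bundles over the $V_i$, and let $\theta$ be the sum of connections on these, with $d\theta=\sum q_i\eta_i$. The fibres have $\theta$-length $2\pi$. On the product $M_0$ of an open interval with $P_q$, consider
\[
g=dt^2+g_t,\qquad g_t=f(t)^2\theta^2+\sum_i g_i(t)^2h_i,\qquad u=-m\log v(t).
\]
Put
\[
R=\Ric(g)+\Hess(u)-\frac1m\,du\otimes du=\Ric(g)-\frac mv\Hess(v).
\]
For a function $\psi(t)$ put $L\psi=\Omega^{-1}(\Omega\dot\psi)^{\boldsymbol\cdot}$, where $\Omega=fv^m\prod g_i^{2n_i}$. The first lemma is standard; compare \cite{WW,DW,Hall}.

\begin{lemma}\label{curv}
The normal direction $\partial_t$, the circle direction and the horizontal lifts of the $TV_i$ diagonalise $R$, with respective eigenvalues
\begin{align*}
R_t&=-\frac{\ddot f}{f}-\sum_i2n_i\frac{\ddot g_i}{g_i}-m\frac{\ddot v}{v},\\
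R_\theta&=-L\log f+\sum_i\frac{n_iq_i^2f^2}{2g_i^4},\\
R_i&=-L\log g_i+\frac{p_i}{g_i^2}-\frac{q_i^2f^2}{2g_i^4}.
\end{align*}
\end{lemma}

\begin{proof}
The shape operator $S$ of the hypersurfaces has eigenvalues $\dot f/f$ and $\dot g_i/g_i$. Identifying symmetric tensors with endomorphisms, we have $\Hess(v)=\ddot v\,dt^2+\dot vS$ and (see \cite[\S1]{DW})
\begin{gather*}
\Ric(\partial_t,\partial_t)=-\tr\dot S-\tr S^2,\qquad
\Ric(\partial_t,\cdot)|_{TP_q}=\operatorname{div}S-d\tr S,\\
\Ric|_{TP_q}=\Ric(g_t)-\dot S-(\tr S)S.
\end{gather*}
On a fixed hypersurface, $S$ is a constant linear combination of the projections onto the circle direction and the lifts of the $TV_i$. The circles are geodesics and the base is a Riemannian product, so each of these distributions is preserved by $X\mapsto\nabla_XX$. Hence the projections are divergence-free and the mixed term vanishes. Since $d\theta$ is parallel on the base, O'Neill's formulae \cite[9.36]{Besse} show that $\Ric(g_t)$ is diagonal, with eigenvalues $\sum n_iq_i^2f^2/2g_i^4$ and $p_i/g_i^2-q_i^2f^2/2g_i^4$. It remains to note that $\dot\Omega/\Omega=\tr S+m\dot v/v$.
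\end{proof}

All our metrics come from the next proposition. A prime denotes $d/dz$.

\begin{proposition}\label{affine}
Let $w,\ell,\beta_1,\dots,\beta_r$ be affine functions of $z$ such that
\begin{equation}\label{alg}
\beta_i'\ell-\beta_i\ell'=2p_i,\qquad \beta_i'(\beta_i'w-\beta_iw')=q_i^2\qquad(1\le i\le r).
\end{equation}
Suppose that $w>0$ on $[0,z_*)$ and $\beta_i>0$ on $(0,z_*)$, where $0<z_*\le\infty$. Define
\begin{equation}\label{alpha}
U=w^{(m-1)/2}\prod_i\beta_i^{n_i},\qquad \alpha=\frac1U\int_0^z\frac{U\ell}{w},
\end{equation}
and suppose that $\alpha>0$ on $(0,z_*)$. Then
\[
g=\frac{dz^2}{w\alpha}+\alpha\,\theta^2+\sum_i\beta_ih_i,\qquad u=-\frac m2\log w
\]
solve \eqref{qe} on $(0,z_*)\times P_q$ with $\epsilon=\ell'$.
\end{proposition}

\begin{proof}
Here $f^2=\alpha$, $g_i^2=\beta_i$, $v^2=w$, $d/dt=\sqrt{w\alpha}\,d/dz$ and $\Omega=\sqrt{w\alpha}\,U$. Since $(U\alpha)'=U\ell/w$,
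\begin{equation}\label{L}
L\psi=U^{-1}(U\alpha w\psi')'=\ell\psi'+\alpha(w\psi')'.
\end{equation}
As $\beta_i'$ is constant, the second condition in \eqref{alg} says that
\begin{equation}\label{key}
(w\beta_i'/\beta_i)'=-q_i^2/\beta_i^2 .
\end{equation}
We show that each eigenvalue of $R$ equals $-\ell'/2$.

By \eqref{L} and \eqref{key}, $L\log\beta_i=\ell\beta_i'/\beta_i-\alpha q_i^2/\beta_i^2$. Hence $2R_i=(2p_i-\ell\beta_i')/\beta_i=-\ell'$.

Next, \eqref{key} gives $(wU'/U)'=-\sum n_iq_i^2/\beta_i^2$. Differentiating $w\alpha'+\alpha wU'/U=\ell$, we obtain
\[
L\log\alpha=(w\alpha')'+\alpha'wU'/U=\ell'+\alpha\sum_i n_iq_i^2/\beta_i^2 ,
\]
so $2R_\theta=-\ell'$.

Finally let $D=\sqrt w\,d/dz=f^{-1}d/dt$, so that $\ddot\psi-\dot\psi\dot f/f=\alpha D^2\psi$. By Lemma \ref{curv},
\[
\frac{R_\theta-R_t}{\alpha}=m\frac{D^2v}{v}+\sum_i2n_i\Big(\frac{D^2g_i}{g_i}+\frac{q_i^2}{4\beta_i^2}\Big).
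\]
Now $Dv=w'/2$ is constant, and $Dg_i=\frac12\beta_i'\sqrt{w/\beta_i}$ gives $D^2g_i/g_i=\frac14(w\beta_i'/\beta_i)'$. By \eqref{key} the right-hand side vanishes.
\end{proof}

\subsection{Compactifying $M_0$}

The conditions \eqref{alg} already contain the usual smoothness conditions at an end.

\begin{lemma}\label{smooth}
In Proposition \ref{affine}, suppose that $V_1$ is a Hopf factor, that $\beta_1(0)=0$ and that $\beta_i(0)>0$ for $i>1$. Then $g$ and $u$ extend smoothly over the zero section of $E_q$, placed at $z=0$. If $z_*<\infty$, $w(z_*)>0$ and $\int_0^{z_*}U\ell/w=0$, the same statement holds at $z_*$ with $V_r$ in the role of $V_1$.
\end{lemma}

\begin{proof}
At $z=0$, \eqref{alg} gives $\beta_1'\ell(0)=2(n_1+1)$ and $(\beta_1')^2w(0)=1$. Near $0$ the function $U$ is $z^{n_1}$ times a smooth positive function. So $\alpha$ is smooth at $0$, with
\[
\alpha(0)=0,\qquad \alpha'(0)=\frac{\ell(0)}{(n_1+1)w(0)}=2\beta_1'.
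\]
Define the radius $\rho$ on $E_q$ by $\rho^2=2\beta_1'z$. Then $\alpha=\rho^2(1+\rho^2\varphi_1)$ and $dz^2/w\alpha=(1+\rho^2\varphi_2)\,d\rho^2$, where $\varphi_1,\varphi_2$ are smooth functions of $\rho^2$. Thus
\[
g=d\rho^2+\rho^2\big(\theta^2+\tfrac12h_1\big)+\varphi_1\,(\rho^2\theta)^2+\varphi_2\,(\rho\,d\rho)^2+\sum_{i>1}\beta_ih_i .
\]
Over a small open set $O\subset V_2\times\dots\times V_r$ we have $P_q=S^{2n_1+1}\times O$ and $\pm\theta=\theta_0+\sigma$, where $\theta_0$ is the Hopf connection and $\sigma$ is a $1$-form on $O$. On $\mathbb C^{n_1+1}$ the metric $d\rho^2+\rho^2(\theta_0^2+\frac12h_1)$ is the Euclidean one, while $\rho^2$, $\rho\,d\rho$ and $\rho^2\theta_0$ are smooth and vanish at the origin. Hence $g$ is smooth and positive definite along the zero section, and $u$ is smooth.

For the other end, replace $z$ by $z_*-z$ and $\ell$ by $-\ell$. This preserves \eqref{alg}. It also preserves $\alpha$, because the integral over $(0,z_*)$ vanishes.
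\end{proof}

By continuity, \eqref{qe} continues to hold on the added sets.

\subsection{Steady quasi-Einstein metrics}\label{steady}

One choice of data serves for both parts of Theorem \ref{noncom}. Take $z_*=\infty$, $0\le\epsilon<2p_1$ and
\[
w=1+z,\qquad \ell=2p_1+\epsilon z,\qquad \beta_1=z,\qquad \beta_i=A_i(1+z)-\frac{q_i^2}{A_i}\quad(i>1).
\]
Then \eqref{alg} holds for $i=1$. For $i>1$ its second condition holds identically, and its first reads
\begin{equation}\label{quad}
(2p_1-\epsilon)A_i^2-2p_iA_i+\epsilon q_i^2=0 .
\end{equation}
Suppose that for each $i>1$ this has a root $A_i>|q_i|$. Then $\beta_i>0$ on $[0,\infty)$ for $i>1$, and $\alpha>0$ on $(0,\infty)$ because $\ell>0$. Proposition \ref{affine} and Lemma \ref{smooth} give a smooth solution of \eqref{qe} on $E_q$, with $u$ non-constant. Since $U$ is increasing, $\alpha'\le\ell/w\le2p_1$. Hence $w\alpha\le2p_1z(1+z)$, and the distance $\int_0^z(w\alpha)^{-1/2}$ from the zero section tends to infinity with $z$. The sublevel sets of $z$ are compact, so $g$ is complete.

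For $\epsilon=0$ take $A_i=p_i/p_1$. The inequality $A_i>|q_i|$ is then the hypothesis of Theorem \ref{noncom}(1), which is therefore proved.

\subsection{Expanding quasi-Einstein metrics}

The larger root of \eqref{quad} is
\[
A_i=\frac{p_i+\sqrt{p_i^2-\epsilon(2p_1-\epsilon)q_i^2}}{2p_1-\epsilon}.
\]
For $\epsilon$ near $2p_1$ it is real, and it increases strictly to $\infty$ as $\epsilon\uparrow2p_1$. So $A_i>|q_i|$ for all $i>1$ and all $\epsilon$ in some interval $(\epsilon_0,2p_1)$, and \S\ref{steady} gives a complete expanding metric for each such $\epsilon$.

These solutions $(g,u)$ are distinct even up to diffeomorphism and scaling. Indeed, rescale $g$ to $\epsilon g$, so that the constant in \eqref{qe} is $1$. The set where $u$ is largest is the zero section. By \eqref{alg} its metric is
\[
\sum_{i>1}\epsilon\beta_i(0)h_i=\sum_{i>1}2(p_1A_i-p_i)h_i,
\]
whose volume is strictly increasing in $\epsilon$. This proves Theorem \ref{noncom}(2).\qed

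\subsection{Shrinking quasi-Einstein metrics}\label{shrink}

Put $k_i=p_i/|q_i|$. Exchanging the two ends if necessary, we may assume that $k_i>p_r$ for $1<i<r$. Take $z_*=1$ and, for a parameter $c\in[0,1]$,
\[
w=c^2+(1-c^2)z,\qquad \ell=2cp_1(1-z)-2p_rz .
\]
The left-hand sides of \eqref{alg} are constant in $z$, so they may be evaluated at a zero of $\beta_i$. It follows that
\[
\beta_i=\frac{2p_i(z-z_i)}{\ell(z_i)}
\]
solves \eqref{alg} whenever $z_i$ is a root of the quadratic $Q_i=\ell^2-4k_i^2w$ and $\ell(z_i)\ne0$.

For $c>0$ we can take $z_1=0$ and $z_r=1$, which gives $\beta_1=z/c$ and $\beta_r=1-z$. For $1<i<r$ and all $c\in[0,1]$, the quadratic $Q_i$ has positive leading coefficient and $Q_i(1)=4(p_r^2-k_i^2)<0$. We take its larger root $z_i$, which exceeds $1$ and is continuous in $c$. Since $\ell(z_i)<0$, the function $\beta_i$ is a positive multiple of $z_i-z$.

For $c>0$, therefore, $\int_0^1U\ell/w$ is a positive multiple of
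\[
F(c)=\int_0^1w^{(m-3)/2}\,G\,z^{n_1}(1-z)^{n_r}\ell\,dz,\qquad G=\prod_{1<i<r}(z_i-z)^{n_i}.
\]
On $[0,1]$ we have $z\le w\le1$, so $w^{(m-3)/2}\le\max(1,z^{(m-3)/2})$. This bound is integrable because $m>1$, and so $F$ is continuous on the closed interval $[0,1]$.

At $c=0$ we have $\ell=-2p_rz$, so $F(0)<0$. At $c=1$ we have $w=1$ and $z^{n_1}(1-z)^{n_r}\ell=2\big(z^{p_1}(1-z)^{p_r}\big)'$. Since $G'<0$ on $[0,1]$,
\[
F(1)=-2\int_0^1G'\,z^{p_1}(1-z)^{p_r}\,dz>0 .
\]
Choose $c\in(0,1)$ with $F(c)=0$. Then $U\alpha$ vanishes at $z=0$ and $z=1$. Its derivative has the sign of $\ell$, first positive and then negative, so $\alpha>0$ on $(0,1)$. Proposition \ref{affine} and Lemma \ref{smooth} now give a smooth solution of \eqref{qe} on $M_q$, with $\epsilon=\ell'=-2(cp_1+p_r)<0$. It is non-trivial because $c<1$. This proves Theorem \ref{com}.\qed

\section{Examples and future work}
\subsection{An example}

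Let $n\ge0$ and $k\ge1$. In $\mathbb P(\mathbb C^{n+1}\oplus\mathbb C^{k+1})$ the hypersurface $\{[x:y]:|x|=|y|\}$ is a circle bundle over $\CP^n\times\CP^k$ with $|q_1|=|q_2|=1$. Take $V_1=\CP^n$ and $V_2=\CP^k$, and let $V_3$ be a point. Then $M_q$ is the blow-up of $\CP^{n+k+1}$ along a linear $\CP^n$, and the hypothesis of Theorem \ref{com} is $1<k+1$. So the blow-up of a complex projective space along any linear subspace of codimension at least two carries a non-trivial shrinking quasi-Einstein metric for every $m>1$. The inequalities in \cite{Hall,HMP} require $n<k$.

\subsection{Remarks on the metrics}

Hall's coordinate $s$ satisfies $ds=dz/\sqrt w$. Thus $v$ is affine and the $\beta_i$ are quadratic in $s$, as in his paper.

His other choices of sign are recovered as follows. Suppose that $k_i>\max(p_1,p_r)$ for $1<i<r$. Then $Q_i(0)=4c^2(p_1^2-k_i^2)$, so for $c>0$ the smaller root of $Q_i$ is negative, and it too gives a function $\beta_i$ that is positive on $[0,1]$. Use the smaller root when $\chi_i=1$ and the larger when $\chi_i=-1$, and put $G=\prod_{1<i<r}|z_i-z|^{n_i}$. As before, $F$ is continuous and $F(0)<0$. At $c=1$ the substitution $x=-\ell/2$ shows that $F(1)$ is a negative multiple of the integral in \eqref{inv}. Hence every $\chi$ satisfying \eqref{inv} gives a metric. The computation in \S\ref{shrink} shows that $\chi=(1,-1,\dots,-1)$ always satisfies it.

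\subsection{Further families}

The assumption $r\ge3$ in Theorem \ref{com} is used only to make $G$ strictly decreasing. For $r=2$ the manifold $M_q$ is a complex projective space and $F(1)=0$. The root $c=1$ gives the Fubini-Study metric, and our argument does not decide whether there are others. Nor does it reach $\CP^2\sharp2\overline{\CP}^2$, the case proposed in \cite{Hall} and studied in \cite{BHJM}, which is not a hypersurface family of the present kind.

\end{document}
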